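# Deformations of reduction systems: a direct proof of the Barmeier–Wang equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=\Bbbk Q/I$ be presented by a finite quiver and a reduction system $R$ satisfying the diamond condition. Barmeier and Wang showed, in characteristic $0$, that $A$, $R$ and $I$ have equivalent formal deformation problems. Their proof transfers the Gerstenhaber bracket along an explicit homotopy retract of the bar resolution. We give a short, self-contained proof which uses no homological algebra and works over any field. It also shows that deformations of $R$ and of $I$ are in bijection before passing to equivalence classes. The existence of an L$_\infty$ algebra whose Maurer–Cartan elements are the deformations of $R$ then follows by fixing a gauge.

## 1. Introduction

### 1.1. Background and motivation

A reduction system in the sense of Bergman [Ber78] presents an algebra by rules $s\mapsto\varphi_s$, each replacing a path by a linear combination of irreducible paths. One may try to deform the algebra by perturbing the right-hand sides $\varphi_s$. Barmeier and Wang [BW20] proved that, up to equivalence, this produces every formal deformation, and they described which perturbations give equivalent deformations. Their method has become a tool for concrete computations, see e.g. [LWX26, vdK26].

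The proof in [BW20] starts from the bimodule resolution of Chouhy–Solotar [CS15]. It constructs a homotopy deformation retract of the bar resolution onto it and obtains an L$_\infty$ algebra by homotopy transfer. Nested inductions then identify the transferred product and brackets with the results of rightmost reductions [BW20, Chs. 4, 5, 7]. We know of no other proof. Homotopical methods are also used in the related works of Redondo–Rossi Bertone [RR22] on monomial algebras and Dotsenko–Tamaroff [DT20] on the Diamond Lemma.

In this paper we instead read off the deformed rules directly from the deformed algebra.

### 1.2. Main results

Let $\Bbbk$ be any field. A deformation of $R=\{(s,\varphi_s)\}$ is given by new right-hand sides $\psi=(\psi_s)$. It determines the closed ideal $J_\psi$ generated by the elements $s-\psi_s$, and a product $\star_\psi$ computed by concatenating and then reducing. Precise definitions are in §3.

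**Theorem 1.1** (in characteristic $0$, [BW20, Thm. 1.1]). *Let $Q$ be a finite quiver, $I\subset\Bbbk Q$ a two-sided ideal and $A=\Bbbk Q/I$. Let $R$ be a reduction system satisfying $(\diamond)$ for $I$. Over every complete local Noetherian $\Bbbk$-algebra with residue field $\Bbbk$ the following hold.*

*(i) The map $\psi\mapsto J_\psi$ is a bijection from deformations of $R$ to deformations of $I$.*

*(ii) Every deformation of $A$ is equivalent to some $\star_\psi$.*

*(iii) If one of the pairs $(\psi,\psi')$, $(J_\psi,J_{\psi'})$, $(\star_\psi,\star_{\psi'})$ consists of equivalent deformations, then so do the other two.*

*These constructions commute with base change, and hence give isomorphisms of deformation functors*
$$\mathrm{Def}_A\simeq\mathrm{Def}_R\simeq\mathrm{Def}_I.$$

Here $R$ may be infinite and need not come from a monomial order, and $A$ may be infinite-dimensional.

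The idea of the proof is as follows. Lift the vertices and arrows of $Q$ to a given deformation of $A$. By Nakayama's lemma the irreducible paths remain a basis, and we let $\psi_s$ be the expansion of $s$ in this basis. Applying a rule $s\mapsto\psi_s$ does not change the value of an expression in the deformed algebra, so normal forms are automatically unique. It remains to see that the new rules terminate modulo each power of the maximal ideal. This holds because they act triangularly, with the old rules on the diagonal.

Barmeier and Wang also prove that an L$_\infty$ algebra on the Chouhy–Solotar cochain complex controls these deformations [BW20, Thm. 1.3]. In Theorem 4.1 we deduce this from the results of §3 and general facts on homotopy transfer. We do not reprove their explicit formulae for the retract and the brackets, which neither statement requires.

Several ingredients are well known.

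- Lifting a presentation to a flat deformation is classical in commutative algebra [Art76]. For deforming noncommutative relations see [Eti05, §2], and for first-order deformations of finite-dimensional quiver algebras see [RRRV20].
- The lifting of idempotents in Lemma 3.4 is textbook material [Lam01, §21]. See [Sch88] for its role in deformation theory.
- Lemma 2.2 is the elementary part of Bergman's Diamond Lemma.
- Proposition 3.3 is a formal analogue of the parametrization by Green–Hille–Schroll [GHS21] of ideals with given leading terms.
- From [BW20] we take the definitions, the passage from $\psi$ to $J_\psi$ and $\star_\psi$, and the idea behind (i) $\Rightarrow$ (iii) in Proposition 3.6. Termination of *rightmost* reductions to each finite order is observed in [BW20, §7.3].

Our contribution is to go back from algebras and ideals to reduction systems without the L$_\infty$ algebra, and to derive the latter afterwards. No result of [BW20] is used.

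### 1.3. Structure of the paper

Section 2 contains three lemmas on completions and reductions. Section 3 recalls the deformation problems and proves Theorem 1.1. These two sections quote only a basic property of adic completion. Section 4, which is not needed for Theorem 1.1, treats the L$_\infty$ algebra.

## 2. Path algebras and reduction systems

### 2.1. Notation

Write $\Lambda=\Bbbk Q$, with paths composed from left to right and trivial paths $e_i$ for $i\in Q_0$. An element $f$ is *parallel* to a path from $i$ to $j$ if $f=e_ife_j$.

Throughout, $(B,\mathfrak m)$ is a commutative complete local Noetherian $\Bbbk$-algebra with residue field $\Bbbk$, and $B_n=B/\mathfrak m^n$. For a vector space $V$ put
$$V_B=\varprojlim_n V\otimes_\Bbbk B_n .$$
Since $\mathfrak m$ is finitely generated, $\mathfrak m^nV_B$ is the kernel of $V_B\to V_{B_n}$ [Sta, Tag 05GG]. So $V_B$ is $\mathfrak m$-adically complete. A $B$-linear map $V_B\to V'_B$ is continuous, and is freely determined by its restriction to $V$. We write $\equiv$ for congruence modulo $\mathfrak m$.

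**Lemma 2.1** (Nakayama). *A $B$-linear map $T\colon V_B\to V_B$ with $T\equiv\mathrm{id}$ is bijective.*

*Proof.* The series $\sum_{k\ge0}(\mathrm{id}-T)^k$ converges to an inverse. ∎

### 2.2. Reduction systems

Fix a set $S$ of paths of length at least $2$, none of which is a subpath of another. A path is *irreducible* if it has no subpath in $S$. Let $W\subset\Lambda$ be the span of the irreducible paths. It contains the vertices and the arrows.

Let $B$ be Artinian, for example $B=\Bbbk$. A *reduction system* over $B$ is a set $R_\psi=\{(s,\psi_s)\}_{s\in S}$ with each $\psi_s\in W_B$ parallel to $s$. Let $J_\psi\subset\Lambda_B$ be the ideal generated by the elements $s-\psi_s$.

For a path $qsr$ with $s\in S$, the *basic reduction* $\mathfrak r_{q,s,r}$ is the $B$-linear endomorphism of $\Lambda_B$ given by
$$\mathfrak r_{q,s,r}(f)=f+c\,q(\psi_s-s)r,\qquad c=\text{the coefficient of }qsr\text{ in }f.\tag{1}$$
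A *reduction* is a finite composite of basic reductions. Reductions preserve classes modulo $J_\psi$. The path $qsr$ does not occur in $q\psi_sr$, so $\mathfrak r_{q,s,r}$ fixes $f$ if and only if $c=0$. Hence $W_B$ is the set of elements fixed by all reductions.

The system $R_\psi$ is *reduction-finite* if, for every path $p$ and every infinite sequence $\mathfrak r_1,\mathfrak r_2,\dots$ of basic reductions, the sequence $\mathfrak r_k\cdots\mathfrak r_1(p)$ is eventually constant. By linearity the same then holds for every element of $\Lambda_B$. The system is *reduction-unique* if, in addition, all reductions taking a given path into $W_B$ take it to the same element.

**Lemma 2.2** (Bergman). *Let $B$ be Artinian and $R_\psi$ reduction-finite. Then $\Lambda_B=W_B+J_\psi$, and the sum is direct if and only if $R_\psi$ is reduction-unique.*

*Proof.* An element outside $W_B$ is changed by some basic reduction. By reduction-finiteness, every element is therefore taken into $W_B$ by some reduction. This gives $\Lambda_B=W_B+J_\psi$. Two such results for the same path differ by an element of $W_B\cap J_\psi$, so directness implies uniqueness.

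Conversely, assume uniqueness. Let $N\colon\Lambda_B\to W_B$ be the linear map sending each path to its unique reduced form. It is the identity on $W_B$. Given a path $qsr$, choose a reduction $\mathfrak r$ taking each of the finitely many paths in $q\psi_sr$ into $W_B$. This can be done one path at a time, since reductions fix $W_B$. Then
$$\mathfrak r\,\mathfrak r_{q,s,r}(qsr)=\mathfrak r(q\psi_sr)=N(q\psi_sr)$$
lies in $W_B$, so it equals $N(qsr)$. Thus $N(J_\psi)=0$, and $W_B\cap J_\psi=0$. ∎

From now on $R=R_\varphi$ is a reduction system over $\Bbbk$ satisfying $(\diamond)$ for $I$, which means that $R$ is reduction-unique and $J_\varphi=I$. By Lemma 2.2,
$$\Lambda=W\oplus I,$$
and **we identify $A$ with $W$** as a vector space. The product of $A$ is written $a\cdot b$, and that of $\Lambda$ by juxtaposition.

### 2.3. Termination of perturbed rules

A *lift* of $\varphi$ to $B$ is a family $\psi=(\psi_s)_{s\in S}$ with $\psi_s\in W_B$ parallel to $s$ and $\psi_s\equiv\varphi_s$. In [BW20] this is written $\varphi+\widetilde\varphi$. No bound is imposed on the paths occurring in $\psi_s$.

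**Lemma 2.3.** *If $B$ is Artinian, then $R_\psi$ is reduction-finite for every lift $\psi$ of $\varphi$.*

*Proof.* Choose a basis $b_1,\dots,b_\ell$ of $B$ adapted to the powers of $\mathfrak m$, so that $\mathfrak mb_j\subset\operatorname{span}(b_{j+1},\dots,b_\ell)$. Apply an infinite sequence of basic reductions to a path. At each step write the current element as $f=\sum_jb_jf_j$ with $f_j\in\Lambda$. Write the coefficient in (1) as $c=\sum_jc_jb_j$, so that $c_j\in\Bbbk$ is the coefficient of $qsr$ in $f_j$.

We show by induction on $j$ that $c_j=0$ from some step on. Suppose that $c_1=\dots=c_{j-1}=0$ from some step on. Since $\psi_s\equiv\varphi_s$, formula (1) shows that each later step acts on the $j$th component by
$$f_j\longmapsto f_j+c_j\,q(\varphi_s-s)r .$$
This is a basic reduction for $R$. As $R$ is reduction-finite, $f_j$ eventually stops changing, which means that $c_j=0$.

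Hence $c=0$ from some step on, and the sequence is eventually constant. ∎

## 3. Deformations of path algebras of quivers with relations

### 3.1. The three deformation problems

The following definitions are those of [BW20, §7.1.1].

**Algebras.** A *deformation of $A$* over $B$ is an associative $B$-bilinear product $\star$ on $A_B$ with $a\star b\equiv a\cdot b$. Two deformations are *equivalent* if there is a $B$-algebra isomorphism $T\equiv\mathrm{id}$ between them.

**Relations.** A *deformation of $I$* is a complete two-sided ideal $J\subset\Lambda_B$ such that

- $J\otimes_B\Bbbk$ maps isomorphically onto $I\subset\Lambda$, and
- there is a $B$-module isomorphism $\Phi\colon A_B\to\Lambda_B/J$ reducing to $\mathrm{id}_A$.

Two deformations $J,J'$ are *equivalent* if there is a $B$-algebra isomorphism $\Lambda_B/J\to\Lambda_B/J'$ reducing to $\mathrm{id}_A$.

**Reduction systems.** A *deformation of $R$* is a lift $\psi$ whose image $\psi^{(n)}$ over $B_n$ is reduction-unique for every $n$. By Lemma 2.2 we then have $\Lambda_{B_n}=W_{B_n}\oplus J_{\psi^{(n)}}$, compatibly in $n$. Passing to the limit gives
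$$\Lambda_B=W_B\oplus J_\psi,\tag{2}$$
where $J_\psi=\varprojlim_nJ_{\psi^{(n)}}$ is the closure of the ideal generated by the $s-\psi_s$. Let $N_\psi\colon\Lambda_B\to W_B$ be the projection along $J_\psi$. Modulo each $\mathfrak m^n$ it is computed by reducing in any order, so it is the map $\mathrm{red}^{(\infty)}_\psi$ of [BW20].

Two deformations $\psi,\psi'$ are *equivalent* if there is a $B$-linear automorphism $T\equiv\mathrm{id}$ of $W_B$ such that $T(e_i)=e_i$ for each vertex, $T(x)$ is parallel to $x$ for each arrow, and
$$T\bigl(N_{\psi'}(x_1\cdots x_m)\bigr)=N_\psi\bigl(T(x_1)\cdots T(x_m)\bigr)\tag{3}$$
for each path with arrows $x_1,\dots,x_m$.

The sets of equivalence classes are denoted $\mathrm{Def}_A(B)$, $\mathrm{Def}_I(B)$ and $\mathrm{Def}_R(B)$. Base change along a local homomorphism $B\to B'$ extends the coefficients of $\star$ and of $\psi$, and sends $J$ to the closed $B'$-span of its image.

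*Remark 3.1.* In [BW20] the requirement that $T(x)$ be parallel to $x$ appears in the remark following the definition of equivalence. It cannot be dropped. Take arrows $1\xrightarrow{x}2\xrightarrow{y}3$ and $1\xrightarrow{a}4\xrightarrow{b}3$, and $R=\{(xy,0)\}$. Over $\Bbbk[[t]]$ let $\psi_{xy}=0$ and $\psi'_{xy}=t^2ab$. The map $T$ with $T(x)=x+ta$ and $T(y)=y+tb$, fixing the other irreducible paths, satisfies (3). But the deformed algebras are inequivalent. An equivalence could be chosen to fix the vertices (Lemma 3.4), and $x$ and $y$ have product zero in only one of them.

### 3.2. Relations and reduction systems

**Lemma 3.2.** *An ideal $J\subset\Lambda_B$ is a deformation of $I$ if and only if its image in $\Lambda$ is $I$ and $\Lambda_B=W_B\oplus J$.*

*Proof.* If $J$ is a deformation, the composite of $W_B\to\Lambda_B/J$ with $\Phi^{-1}$ is the identity modulo $\mathfrak m$. It is bijective by Lemma 2.1, so $\Lambda_B=W_B\oplus J$.

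Conversely, a direct summand $J$ of $\Lambda_B$ is complete, and $J\otimes_B\Bbbk$ injects into $\Lambda$. For $\Phi$ we take the natural map $W_B\to\Lambda_B/J$. ∎

**Proposition 3.3.** *The map $\psi\mapsto J_\psi$ is a bijection from the set of deformations of $R$ to the set of deformations of $I$.*

*Proof.* The image of $J_\psi$ in $\Lambda$ is $J_\varphi=I$, so $J_\psi$ is a deformation of $I$ by (2) and Lemma 3.2. It determines $\psi$, because $\psi_s=N_\psi(s)$.

Let $J$ be any deformation of $I$, and let $\psi_s$ be the $W_B$-component of $s$ in $\Lambda_B=W_B\oplus J$. Both summands are stable under left and right multiplication by vertices, so $\psi_s$ is parallel to $s$. Modulo $\mathfrak m$ the decomposition becomes $\Lambda=W\oplus I$, so $\psi_s\equiv\varphi_s$. Thus $\psi$ is a lift of $\varphi$.

The image of $J$ in $\Lambda_{B_n}$ is a complement to $W_{B_n}$ and contains $J_{\psi^{(n)}}$. Hence $W_{B_n}\cap J_{\psi^{(n)}}=0$. By Lemmas 2.3 and 2.2, each $\psi^{(n)}$ is reduction-unique, so $\psi$ is a deformation of $R$.

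Finally, $J$ is closed, being the kernel of a continuous projection, so $J_\psi\subset J$. Both are complements to $W_B$, so they are equal. ∎

### 3.3. Algebras and reduction systems

For a deformation $\psi$ of $R$, define
$$a\star_\psi b=N_\psi(ab),\qquad a,b\in W_B=A_B .$$
This is the product of $\Lambda_B/J_\psi$ transported through (2). So $\star_\psi$ is a deformation of $A$, and $N_\psi\colon\Lambda_B\to(A_B,\star_\psi)$ is a surjective algebra homomorphism. Multiplication by a vertex is the same for $\star_\psi$ as in $\Lambda_B$. In the terminology of [BW20], $\star_\psi$ is both the combinatorial and the Gutt star product.

**Lemma 3.4.** *Let $\star$ be a deformation of $A$. Then $(A_B,\star)$ is unital, and there are orthogonal idempotents $\epsilon_i\equiv e_i$ whose sum is the unit. Any two such families are conjugate by an element congruent to $1$.*

*Proof.* By Lemma 2.1, the map $1_A\star-$ is bijective. Choose $u$ with $1_A\star u=1_A$. Then $1_A\star(u\star a)=1_A\star a$, so $u\star a=a$ for all $a$. By symmetry there is also a right unit, so $u$ is a unit, and $u\equiv1_A$. For the rest of this proof we write $1=u$ and take all products with respect to $\star$.

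Suppose that $\delta=a^2-a$ lies in $\mathfrak mA_B$. Then $a'=3a^2-2a^3$ satisfies
$$a'-a=\delta(1-2a),\qquad a'^2-a'=\delta^2(4\delta-3).$$
So iterating $a\mapsto a'$ converges to an idempotent congruent to $a$.

Number the vertices. Given $\epsilon_1,\dots,\epsilon_{i-1}$, put $\eta=1-\sum_{j<i}\epsilon_j$ and start the iteration at $a=\eta e_i\eta\equiv e_i$. All iterates satisfy $a=\eta a\eta$, so the limit $\epsilon_i$ is orthogonal to the previous idempotents. At the end, $1-\sum_i\epsilon_i$ is an idempotent in $\mathfrak mA_B$, and hence is zero.

If $(\epsilon'_i)$ is another such family, then $w=\sum_i\epsilon'_i\epsilon_i\equiv1$ is invertible, and $w\epsilon_i=\epsilon'_iw$. ∎

**Proposition 3.5.** *Let $\star$ be a deformation of $A$.*

*(i) There is a $B$-algebra homomorphism $\pi\colon\Lambda_B\to(A_B,\star)$ lifting the projection $\Lambda\to A$.*

*(ii) For any such $\pi$, the restriction $T=\pi|_{W_B}$ is an equivalence from $\star_\psi$ to $\star$, for some deformation $\psi$ of $R$.*

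*Proof.* (i) Take $\epsilon_i$ as in Lemma 3.4. Put $\pi(e_i)=\epsilon_i$, and $\pi(x)=\epsilon_i\star x\star\epsilon_j$ for each arrow $x\colon i\to j$. The universal property of the path algebra gives a homomorphism on $\Lambda$, which we extend to $\Lambda_B$.

(ii) We have $T\equiv\mathrm{id}$, so $T$ is bijective by Lemma 2.1, and $\Lambda_B=W_B\oplus\ker\pi$. The image of $\ker\pi$ in $\Lambda$ is a complement to $W$ contained in $I$, so it equals $I$. By Lemma 3.2 and Proposition 3.3, $\ker\pi=J_\psi$ for a deformation $\psi$ of $R$. Therefore $\pi=TN_\psi$, and
$$T(a\star_\psi b)=\pi(ab)=T(a)\star T(b)\qquad\text{for }a,b\in W_B. \qquad ∎$$

### 3.4. Equivalence of deformations

**Proposition 3.6.** *For deformations $\psi,\psi'$ of $R$, the following conditions are equivalent:*

*(i) $\psi$ and $\psi'$ are equivalent;*

*(ii) $J_\psi$ and $J_{\psi'}$ are equivalent;*

*(iii) $\star_\psi$ and $\star_{\psi'}$ are equivalent.*

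*Proof.* (ii) $\Leftrightarrow$ (iii). The map $N_\psi$ induces an algebra isomorphism $\Lambda_B/J_\psi\to(A_B,\star_\psi)$ reducing to $\mathrm{id}_A$, and likewise for $\psi'$.

(i) $\Rightarrow$ (iii). Let $T$ be as in (3). Since $T(x)$ is parallel to $x$, there is a $B$-algebra endomorphism $\tau$ of $\Lambda_B$ which fixes the vertices and sends each arrow $x$ to $T(x)$. The conditions on $T$ say that $TN_{\psi'}=N_\psi\tau$ on paths, and hence on $\Lambda_B$. The right-hand side is an algebra homomorphism, and $N_{\psi'}$ is a surjective algebra homomorphism. So $T\colon(A_B,\star_{\psi'})\to(A_B,\star_\psi)$ is multiplicative.

(iii) $\Rightarrow$ (i). Let $T\colon(A_B,\star_{\psi'})\to(A_B,\star_\psi)$ be an equivalence. Both $(T(e_i))$ and $(e_i)$ are families as in Lemma 3.4 for $\star_\psi$. After composing $T$ with an inner automorphism congruent to the identity, we may assume that $T(e_i)=e_i$. For an arrow $x\colon i\to j$ we then have $T(x)=e_iT(x)e_j$. Moreover,
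$$TN_{\psi'}(x_1\cdots x_m)=T(x_1)\star_\psi\cdots\star_\psi T(x_m)=N_\psi\bigl(T(x_1)\cdots T(x_m)\bigr),$$
which is (3). ∎

*Proof of Theorem 1.1.* Assertions (i), (ii) and (iii) are Propositions 3.3, 3.5 and 3.6. They give bijections from $\mathrm{Def}_R(B)$ to $\mathrm{Def}_I(B)$ and to $\mathrm{Def}_A(B)$.

It remains to check base change. Let $B\to B'$ be a local homomorphism, let $\psi$ be a deformation of $R$ over $B$, and let $\psi'$ be its image over $B'$. Extending the coefficients of $N_\psi$ gives a projection $N'\colon\Lambda_{B'}\to W_{B'}$ which kills every $q(s-\psi'_s)r$. Hence $W_{B'_n}\cap J_{\psi'^{(n)}}=0$ for all $n$. By Lemmas 2.3 and 2.2, $\psi'$ is a deformation of $R$, and $N_{\psi'}=N'$. So $\star_{\psi'}$ is the base change of $\star_\psi$.

The ideal $J_{\psi'}$ is the closed span of the elements $q(s-\psi'_s)r$, so it is the base change of $J_\psi$. Finally, equivalences of products extend to $B'$, so by (iii) base change preserves all three equivalence relations. ∎

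*Remark 3.7.* One may instead define the deformation functors on Artinian algebras and extend them by $\varprojlim_n\mathrm{Def}(B_n)$. The isomorphisms are natural, so the theorem holds with this convention too.

## 4. An L$_\infty$ algebra structure

In this section $\Bbbk$ has characteristic $0$ and $B$ is Artinian; complete bases are handled by passing to the limit. Put $E=\Bbbk Q_0$, $\bar A=A/E$ and $\otimes=\otimes_E$. We keep Hochschild degrees, so that Maurer–Cartan elements have degree $2$. The L$_\infty[1]$ convention of [BW20] differs from this by a shift.

### 4.1. Preliminaries

We use three known results.

**(a) The relative Hochschild complex** [GS88]. The bimodules $\mathrm{Bar}_n=A\otimes\bar A^{\otimes n}\otimes A$ form a projective resolution of $A$. The dual complex $C^n=\mathrm{Hom}_{E^{\mathrm e}}(\bar A^{\otimes n},A)$ is a quasi-isomorphic DG Lie subalgebra of the Hochschild DG Lie algebra, whose deformation functor is $\mathrm{Def}_A$. Its differential $d$ on $C^n$ is $(-1)^{n-1}$ times the dual of the bar differential. An element $\mu\in C^2\otimes_\Bbbk\mathfrak m$ is Maurer–Cartan if and only if $a\cdot b+\mu(a,b)$ is associative.

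**(b) The Chouhy–Solotar resolution** [CS15, §§4, 6]. There is a projective bimodule resolution $P_\bullet$ of $A$ beginning with
$$A\otimes\Bbbk S\otimes A\xrightarrow{\ \partial_2\ }A\otimes\Bbbk Q_1\otimes A\xrightarrow{\ \partial_1\ }A\otimes A .$$
Here $\partial_1(1\otimes x\otimes1)=x\otimes1-1\otimes x$ and $\partial_2(1\otimes s\otimes1)=\Delta(s-\varphi_s)$, where
$$\Delta(x_1\cdots x_m)=\sum_{i=1}^m x_1\cdots x_{i-1}\otimes x_i\otimes x_{i+1}\cdots x_m .$$
We need nothing about its higher terms. Let $P^\bullet=\mathrm{Hom}_{A^{\mathrm e}}(P_\bullet,A)$, with the same sign convention as in (a). The lifts of $\varphi$ are the families $\varphi+\widetilde\varphi$ with $\widetilde\varphi\in P^2\otimes_\Bbbk\mathfrak m$.

**(c) Homotopy transfer and the formal Kuranishi theorem** [Get18, Thms. 1, 2], [Ban17, Thm. 1.13]. Let $L$ be a DG Lie algebra and $P$ a complex. Let $\iota\colon P\to L$ and $\rho\colon L\to P$ be chain maps, and let $h\colon L\to L$ have degree $-1$. Assume that
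$$\rho\iota=\mathrm{id},\qquad\mathrm{id}-\iota\rho=dh+hd,\qquad h^2=0,\quad h\iota=0,\quad\rho h=0 .$$
Then the differential of $P$ extends to an L$_\infty$ structure, and $\iota$ extends to an L$_\infty$ quasi-isomorphism $\iota_\infty$. The map $\rho$ restricts to a bijection
$$\{\mu\in\mathrm{MC}(L\otimes_\Bbbk\mathfrak m)\mid h\mu=0\}\longrightarrow\mathrm{MC}(P\otimes_\Bbbk\mathfrak m),$$
with inverse induced by $\iota_\infty$. Moreover, any L$_\infty$ quasi-isomorphism induces an isomorphism of deformation functors [Get09, Prop. 4.9].

### 4.2. Reduction systems as a choice of gauge

**Theorem 4.1** (cf. [BW20, Thm. 1.3]). *The complex $P^\bullet$ has an L$_\infty$ structure, with an L$_\infty$ quasi-isomorphism to the Hochschild DG Lie algebra, such that:*

*(i) $\widetilde\varphi$ is a Maurer–Cartan element if and only if $\psi=\varphi+\widetilde\varphi$ is a deformation of $R$;*

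*(ii) in that case the quasi-isomorphism sends $\widetilde\varphi$ to the deformation $\star_\psi$;*

*(iii) two Maurer–Cartan elements are homotopic if and only if the corresponding deformations of $R$ are equivalent.*

*Proof.* Let $D\subset C^2$ consist of the cochains $\mu$ with $\mu(x,v)=0$ whenever $x$ is an arrow and $xv$ is an irreducible path. We show that $D$ picks out the products $\star_\psi$, and then construct a contraction whose gauge condition $h\mu=0$ defines $D$.

*Step 1: the Maurer–Cartan elements in $D\otimes_\Bbbk\mathfrak m$.* For a deformation $\psi$ of $R$, put $\mu_\psi(a,b)=a\star_\psi b-a\cdot b$. This is a Maurer–Cartan element in $D\otimes_\Bbbk\mathfrak m$, and
$$\mu_\psi(x,v)=\psi_s-\varphi_s\qquad\text{for }s=xv\in S.\tag{4}$$
Conversely, let $\mu\in D\otimes_\Bbbk\mathfrak m$ be Maurer–Cartan, with product $\star$. Multiplication by vertices is undeformed, so there is a homomorphism $\pi\colon\Lambda_B\to(A_B,\star)$ fixing vertices and arrows. For irreducible $xv$, induction on length gives $\pi(xv)=x\star v=xv$. So $T=\mathrm{id}$ in Proposition 3.5, and $\mu=\mu_\psi$ for some $\psi$.

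*Step 2: a comparison map.* Define a linear map $\Theta\colon\Lambda\to\mathrm{Bar}_2$ by
$$\Theta(x_1\cdots x_m)=\sum_{i=1}^{m-1}x_1\cdots x_{i-1}\otimes x_i\otimes x_{i+1}\cdots x_m\otimes1 ,$$
and by zero on vertices. By telescoping, the bar differential sends $\Theta(f)$ to $\Delta(f)-1\otimes f\otimes1$. The last term vanishes for $f\in I$.

Hence the identity in degree $0$, the inclusion in degree $1$, and $1\otimes s\otimes1\mapsto\Theta(s-\varphi_s)$ in degree $2$ commute with the differentials. By the comparison theorem they extend to a homotopy equivalence $P_\bullet\to\mathrm{Bar}_\bullet$.

Its dual $F\colon C\to P^\bullet$ is a quasi-isomorphism. It is the identity in degree $0$ and restriction to arrows in degree $1$. Since $\varphi_s$ and all proper subpaths of $s$ are irreducible,
$$(F\mu)(s)=\mu(x,v)\qquad\text{for }\mu\in D\text{ and }s=xv\in S.\tag{5}$$
These values of $\mu\in D$ can be prescribed freely, so $F$ is surjective in degrees at most $2$.

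To obtain surjectivity in all degrees, let $U$ be the direct sum over $n\ge3$ of the contractible complexes $P^n\xrightarrow{\mathrm{id}}P^n$, placed in degrees $n$ and $n+1$. Map $U$ to $P^\bullet$ by the identity on the first copy and the differential on the second. Give $U$ the zero bracket and put $L=C\times U$. Together with $F$ we obtain a surjective quasi-isomorphism $\rho\colon L\to P^\bullet$. The projection $L\to C$ is a quasi-isomorphism of DG Lie algebras and is the identity in degrees at most $2$. The two algebras have the same Maurer–Cartan elements.

*Step 3: the contraction.* The complex $Z=\ker\rho$ is acyclic, and $Z^1$ consists of the $1$-cochains vanishing on arrows. For $\mu\in L^2$ and $\xi\in Z^1$, the condition $\mu-d\xi\in D$ reads
$$\xi(xv)=x\cdot\xi(v)-\mu(x,v)\qquad\text{for all irreducible }xv .$$
This recursion has exactly one solution $\xi$, so $L^2=dZ^1\oplus D$.

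Put $D^2=D$, and for $n\ne2$ choose any complement $D^n$ to $dZ^{n-1}$ in $L^n$. Let $K^n=Z^n\cap D^n$. Then $Z^n=dZ^{n-1}\oplus K^n$, and by acyclicity $d\colon K^n\to dZ^n$ is bijective. Define $h$ on $L^n$ by
$$h|_{D^n}=0,\qquad h(dk)=k\quad\text{for }k\in K^{n-1}.$$
Then $h^2=0$, $\rho h=0$ and $hdh=h$, and $dh+hd$ is the identity on $Z$.

The chain map $\mathrm{id}-dh-hd$ therefore vanishes on $Z$, and factors as $\iota\rho$ for a chain map $\iota$. We have $\rho\iota\rho=\rho$ and $h\iota\rho=0$. As $\rho$ is surjective, $\rho\iota=\mathrm{id}$ and $h\iota=0$. Thus (c) applies, and the kernel of $h$ on $L^2$ is $D$.

*Step 4: conclusion.* By (c) and Step 1, the Maurer–Cartan elements of $P^\bullet\otimes_\Bbbk\mathfrak m$ are exactly the elements $\rho(\mu_\psi)$, and $\iota_\infty$ sends $\rho(\mu_\psi)$ to $\mu_\psi$. By (4) and (5), $\rho(\mu_\psi)=\psi-\varphi$. Composing $\iota_\infty$ with $L\to C$ and the inclusion into the Hochschild complex gives (i) and (ii).

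This composite induces an isomorphism of deformation functors. So $\psi-\varphi$ and $\psi'-\varphi$ are homotopic if and only if $\star_\psi$ and $\star_{\psi'}$ are equivalent. Proposition 3.6 now gives (iii). ∎

*Remark 4.2.* The L$_\infty$ structure above depends on the choices made in Steps 2 and 3, and its brackets need not coincide with the explicit ones of [BW20]. By Theorem 4.1, its Maurer–Cartan elements, their homotopy classes and the associated products do not depend on these choices.
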